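\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{pr}{Proposition}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pf}{\noindent{\bf Proof: \ }}
\def\endpf{\hfill$\blacksquare$\medskip}

\title{Subspaces of $L_p$ preserved by $\ell_p$-strictly singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<p<2$. Johnson and Schechtman proved that if an $\ell_p$-strictly singular operator on $L_p$ is an isomorphism on a subspace $X$, then $X$ embeds into $L_r$ for every $r<2$. Equivalently, the largest distance $d_n(X)$ from an $n$-dimensional subspace of $X$ to $\ell_2^n$ is $n^{o(1)}$. We prove that $X$ has a strictly stronger property: it satisfies an inequality for randomly thinned Rademacher sums, which forces $d_n(X)$ to be equivalent to a slowly varying sequence. We also determine, up to equivalence, exactly which sequences $d_n(X)$ occur.

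For spans of independent mean zero random variables the inequality is sufficient as well, and the operator can be chosen to be the identity on $X$. When the variables are identically distributed, this happens precisely when their truncated second moment is equivalent to a slowly varying function.
\end{abstract}

\section{Introduction}

Throughout, $1<p<2$, the scalars are real, and $L_p=L_p(0,1)$. An operator $T$ {\em preserves} a subspace $X$ if $T_{|X}$ is an isomorphism, and {\em fixes} $X$ if $Tx=x$ for all $x\in X$. It is {\em $\ell_p$-strictly singular} if it preserves no copy of $\ell_p$. This paper concerns the following question:

\medskip
Which Banach spaces have a copy in $L_p$ that is preserved by an $\ell_p$-strictly singular operator on $L_p$?
\medskip

The main theorem of Johnson and Schechtman \cite[Theorem 4]{js} says that such a space $X$ embeds into $L_r$ for every $r<2$. Let $d_n(X)$ be the supremum of the Banach--Mazur distances $d(E,\ell_2^{\dim E})$ over the subspaces $E$ of $X$ of dimension at most $n$. For a subspace of $L_p$, their conclusion is equivalent to $d_n(X)=n^{o(1)}$. An example in \cite{js} shows that $d_n(X)$ can be unbounded.

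The closest later work deals with approximation of the operator. Pisier \cite{pis} proved that convolution by a biased coin is a norm limit of operators that factor through a Hilbert space. Cai, Huang and Zhou \cite{chz} recently solved \cite[Problem 2]{js} by constructing an $\ell_p$-strictly singular operator that is not a limit of operators factoring through $L_r$ for any $p<r<2$. As far as we know, no restriction on $X$ beyond the one in \cite{js} has been found, and one might guess that there is none. This guess is wrong, and the following property explains why.

\medskip
{\bf The thinning property.} A Banach space $X$ has the {\em thinning property} if there is a constant $C$ such that for every $m\in\N$ there is $K_m<\infty$ for which all finite sequences in $X$ satisfy
\begin{equation}\label{thin}
\E\Big\|\sum\e_ix_i\Big\|\le C\sqrt m\;\E\Big\|\sum\delta_i\e_ix_i\Big\|+K_m\max_i\|x_i\|.
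\end{equation}
Here the $\e_i$ are random signs, the $\delta_i$ are $\{0,1\}$-valued with mean $1/m$, and all of these variables are independent.
\medskip

The point is that $C$ does not depend on $m$. If the terms of a Rademacher sum are small compared with the sum, then keeping one term in $m$ at random reduces its size by a factor of order at most $\sqrt m$, as in a Hilbert space. The property is an isomorphic invariant. It fails in $\ell_r$, $r<2$, where (\ref{thin}) would give $n^{1/r}\le C\sqrt m\,(n/m)^{1/r}+K_m$ for all $m$ and $n$.

Our main result, Theorem \ref{main}, is that a subspace $X$ preserved by an $\ell_p$-strictly singular operator on $L_p$ has the thinning property, and that consequently $d_n(X)$ is equivalent to a slowly varying sequence. The theorem of \cite{js} follows at once. The proof in \cite{js} goes through a change of density, Krivine's theorem, ultrapowers and the Plotkin--Rudin theorem, and its authors mention having initially expected a more direct argument to give more. Our argument is direct and quantitative. For instance, it gives $d_n(X)=O((\log n)^b)$ for some $b$ when the operator factors through a space of type greater than $p$ (Theorem \ref{log}).

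Section \ref{indep} contains a converse. The span of a sequence of independent mean zero variables in $L_p$ has the thinning property if and only if some $\ell_p$-strictly singular operator fixes it (Theorem \ref{independent}). This answers the opening question for all such spans, a class which includes the example in \cite{js}.

In Section \ref{examples} we show that the conclusion about $d_n(X)$ in Theorem \ref{main} is the best possible, by describing all the sequences that occur (Theorem \ref{growth}). We also exhibit spaces that embed into every $L_r$, $r<2$, with $d_n(X)$ growing as slowly as we please, no copy of which is preserved. Thus Theorem \ref{main} is strictly stronger than the theorem of \cite{js}. Whether the thinning property is sufficient for arbitrary subspaces of $L_p$ is left open.

We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the variables under discussion. If $a\lesssim b\lesssim a$, we write $a\approx b$ and call $a$ and $b$ equivalent. The unit ball of $Y$ is $B_Y$. For unexplained notions see \cite{lt}.

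\section{$\ell_p$-strictly singular operators and thinning}\label{necessary}

We begin with a known description of $\ell_p$-strict singularity.

\begin{lm}\label{ui}
An operator $T$ on $L_p$ is $\ell_p$-strictly singular if and only if for every $\eta>0$ there is $N(\eta)$ such that
\begin{equation}\label{inclusion}
TB_{L_p}\subset\eta B_{L_p}+N(\eta)B_{L_2}.
\end{equation}
\end{lm}

The ``only if'' part is in \cite[Lemma 1 and the proof of Proposition 1]{js}. The ``if'' part follows by applying the next lemma to sequences equivalent to the unit vector basis of $\ell_p$.

\begin{lm}\label{smalltype}
Suppose that either {\rm (a)} $T$ is an operator on $L_p$ satisfying {\rm (\ref{inclusion})} for every $\eta>0$, or {\rm (b)} $T:L_p\to Y$ factors through a space of type $r$, $p<r\le2$. Then for every $\eta>0$ there is $K(\eta)$ such that all finite sequences in $L_p$ satisfy
\begin{equation}\label{otype}
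\E\Big\|\sum\e_iTg_i\Big\|\le\eta\Big(\sum\|g_i\|_p^p\Big)^{1/p}+K(\eta)\max_i\|g_i\|_p .
\end{equation}
In case {\rm (b)} one can take $K(\eta)\lesssim\eta^{-p/(r-p)}$.
\end{lm}

\pf Put $G=(\sum\|g_i\|_p^p)^{1/p}$ and $G_\infty=\max\|g_i\|_p$. For $r>p$ and $\theta>0$,
\begin{equation}\label{young}
\Big(\sum\|g_i\|_p^r\Big)^{1/r}\le G^{p/r}G_\infty^{1-p/r}\le\theta G+\theta^{-p/(r-p)}G_\infty .
\end{equation}
This settles case (b). In case (a), let $N=N(\eta/2)$ and write $Tg_i=u_i+v_i$ with $\|u_i\|_p\le\frac\eta2\|g_i\|_p$ and $\|v_i\|_2\le N\|g_i\|_p$. Since $L_p$ has type $p$ with constant one,
\[
\E\Big\|\sum\e_iTg_i\Big\|_p\le\frac\eta2G+N\Big(\sum\|g_i\|_p^2\Big)^{1/2}.
\]
Now use (\ref{young}) with $r=2$ and $\theta=\eta/(2N)$.
\endpf

We also need a scalar estimate of a familiar kind; compare \cite{ks} and \cite{js89}.

\begin{lm}\label{scalar}
If $a_1\ge\dots\ge a_n\ge0$ and the $\delta_i$ have mean $1/m$, then
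\[
\Big(\sum_{i>m}a_i^2\Big)^{1/2}\le2\sqrt m\;\E\Big|\sum\delta_i\e_ia_i\Big|.
\]
\end{lm}

\pf Assume $n>m$. Put $b_i=\min(a_i,a_m)$ and $W=\sum\delta_i\e_ib_i$. Then $\E W^2=\frac1m\sum b_i^2\ge a_m^2$, so
\[
\E W^4\le\frac1m\sum b_i^4+3(\E W^2)^2\le4(\E W^2)^2 .
\]
H\"older's inequality $\E W^2\le(\E|W|)^{2/3}(\E W^4)^{1/3}$ now gives
\[
2\,\E|W|\ge(\E W^2)^{1/2}\ge\Big(\frac1m\sum_{i>m}a_i^2\Big)^{1/2}.
\]
Finally, $\E|W|\le\E|\sum\delta_i\e_ia_i|$ by the contraction principle.
\endpf

The next proposition is the heart of the matter. At each point of $(0,1)$ we split off the $m$ largest of the functions $x_i$. The pieces so obtained leave $X$, which is why $T$ has to be defined on all of $L_p$.

\begin{pr}\label{key}
Let $T:L_p\to Y$ satisfy {\rm (\ref{otype})} for every $\eta>0$, and let $X$ be a subspace of $L_p$ with $\|Tx\|\ge\|x\|_p$ for $x\in X$. Then $X$ satisfies {\rm (\ref{thin})} with
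\[
C=4\|T\|\qquad\mbox{and}\qquad K_m=2K\big(\tfrac14m^{1/2-1/p}\big).
\]
\end{pr}

\pf Take $x_1,\dots,x_n$ in $X$. By adding zeros we may assume $n\ge m$. Put $R=\E\|\sum\e_ix_i\|_p$ and $\sigma=(\sum x_i^2)^{1/2}$. By the inequalities of Khintchine and Minkowski,
\[
\|\sigma\|_p\le2\,\Big\|\,\E\big|\textstyle\sum\e_ix_i\big|\,\Big\|_p\le2R.
\]
For $\omega\in(0,1)$ let $I(\omega)$ be the set of indices of the $m$ largest of the numbers $|x_i(\omega)|$, ties being broken in favor of smaller indices. Define
\[
g_i(\omega)=x_i(\omega)\1_{\{i\in I(\omega)\}},\qquad h_i=x_i-g_i .
\]
At most $m$ of the $g_i$ are nonzero at any point, so $\sum|g_i|^p\le m^{1-p/2}\sigma^p$. Hence
\[
\Big(\sum\|g_i\|_p^p\Big)^{1/p}\le2m^{1/p-1/2}R,\qquad\|g_i\|_p\le\|x_i\|_p .
\]
With $\eta=\frac14m^{1/2-1/p}$, inequality (\ref{otype}) gives
\[
\E\Big\|\sum\e_iTg_i\Big\|\le\frac R2+K(\eta)\max_i\|x_i\|_p .
\]
For the $h_i$ we apply Lemma \ref{scalar} at each point, and then Minkowski's inequality:
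\[
\E\Big\|\sum\e_ih_i\Big\|_p\le\Big\|\Big(\sum h_i^2\Big)^{1/2}\Big\|_p\le2\sqrt m\;\E\Big\|\sum\delta_i\e_ix_i\Big\|_p .
\]
Therefore
\[
R\le\E\Big\|\sum\e_iTx_i\Big\|\le2\|T\|\sqrt m\;\E\Big\|\sum\delta_i\e_ix_i\Big\|_p+\frac R2+K(\eta)\max_i\|x_i\|_p ,
\]
and it remains to subtract $R/2$.
\endpf

To pass to Euclidean distances, let $\tau_n(X)$ be the least constant such that
\[
\Big(\E\Big\|\sum_{i=1}^n\e_ix_i\Big\|^2\Big)^{1/2}\le\tau_n(X)\Big(\sum_{i=1}^n\|x_i\|^2\Big)^{1/2}\qquad(x_1,\dots,x_n\in X).
\]
For $X\ne\{0\}$ this sequence is nondecreasing, $\tau_1=1$, and, as is well known, $\tau_{mn}\le\tau_m\tau_n$. The distance of an $n$-dimensional space to $\ell_2^n$ is at most the product of its type 2 and cotype 2 constants \cite{kw}, and its type 2 constant is attained on $n$ vectors up to an absolute factor \cite{tj}. Since $L_p$ has cotype 2,
\begin{equation}\label{taud}
d_n(X)\approx\tau_n(X)\qquad\mbox{for subspaces $X$ of $L_p$.}
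\end{equation}

A subspace $X$ of $L_p$ embeds into $L_r$ for all $1\le r<2$ if and only if $\tau_n(X)=n^{o(1)}$. Indeed, type $r$ gives $\tau_n\lesssim n^{1/r-1/2}$. Conversely, let $\tau_n=n^{o(1)}$ and $\sum\|x_i\|^s\le1$, where $s<2$. Arranging the $x_i$ by decreasing norm and grouping them dyadically gives $\E\|\sum\e_ix_i\|\le\sum_j\tau_{2^j}2^{j/2-j/s}<\infty$. So $X$ has type $s$, and by Rosenthal's theorem \cite{ros} a subspace of $L_p$ of type $s$ embeds into $L_r$ for $1\le r<s$.

\begin{lm}\label{recursion}
If $X$ satisfies {\rm (\ref{thin})}, then $\tau_{mn}(X)\le(2C+3)\tau_n(X)$ whenever $n\ge K_m^2$.
\end{lm}

\pf Let $\sum_{i=1}^{mn}\|x_i\|^2=1$, with the norms nonincreasing, so that $\|x_i\|\le n^{-1/2}$ for $i>n$. Let $J=\{i>n:\delta_i=1\}$. Then $\E|J|\le n$. For fixed $J$, split it into at most $1+|J|/n$ sets of size at most $n$. Two applications of the Cauchy--Schwarz inequality give
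\[
\E\Big\|\sum_{i>n}\delta_i\e_ix_i\Big\|\le\tau_n\,\E\Big[\Big(1+\frac{|J|}n\Big)^{1/2}\Big(\sum_{i\in J}\|x_i\|^2\Big)^{1/2}\Big]\le\tau_n\sqrt{2/m}.
\]
By (\ref{thin}), $\E\|\sum_{i>n}\e_ix_i\|\le\sqrt2\,C\tau_n+1$. The $L_2$ norm of a vector valued Rademacher sum is at most $\sqrt2$ times its $L_1$ norm \cite{lo}. The first $n$ vectors contribute at most $\tau_n$, so $\tau_{mn}\le\tau_n+2C\tau_n+\sqrt2$.
\endpf

A positive nondecreasing function $F$ on a half-line is {\em slowly varying} if $F(2u)/F(u)\to1$ as $u\to\infty$. We regard a sequence $(F_n)$ as the function $F_{\lfloor u\rfloor}$. A positive nondecreasing $F$ is equivalent at infinity to a slowly varying function if and only if
\begin{equation}\label{slow}
\sup_{\lambda\ge1}\ \limsup_{u\to\infty}\frac{F(\lambda u)}{F(u)}<\infty,
\end{equation}
and in that case $F(u)=u^{o(1)}$; see Lemma \ref{sv} in the Appendix. Here is our main theorem.

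\begin{thm}\label{main}
Let $T$ be an $\ell_p$-strictly singular operator on $L_p$, $1<p<2$, which preserves a subspace $X\neq\{0\}$, and put $A=\|T\|\,\|(T_{|X})^{-1}\|$. Then:
\begin{itemize}
\item[(a)] $X$ has the thinning property, with $C=4A$;
\item[(b)] for every $m$, $\tau_{mn}(X)\le11A\,\tau_n(X)$ for all sufficiently large $n$;
\item[(c)] $d_n(X)$ is equivalent to a slowly varying sequence.
\end{itemize}
In particular, $X$ embeds into $L_r$ for every $1\le r<2$.
\end{thm}

\pf Scale $T$ so that $\|(T_{|X})^{-1}\|=1$; then $\|T\|=A\ge1$. Lemmas \ref{ui} and \ref{smalltype} and Proposition \ref{key} give (a), and Lemma \ref{recursion} gives (b). By (b), the sequence $\tau_n(X)$ satisfies (\ref{slow}), so (c) follows from (\ref{taud}). The last assertion holds because $\tau_n(X)=n^{o(1)}$.
\endpf

When $K(\eta)$ is known, the same argument yields a rate.

\begin{thm}\label{log}
Let $Y$ be a Banach space and let $T:L_p\to Y$ be a norm limit of operators, each of which factors through a space of some type greater than $p$. If $T$ preserves $X$, then $d_n(X)=O((\log n)^b)$ for some $b<\infty$.
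\end{thm}

\pf An operator close enough to $T$ also preserves $X$, so we may assume that $T$ itself factors through a space of type $r>p$. By Lemma \ref{smalltype} and Proposition \ref{key}, $X$ satisfies (\ref{thin}) with $K_m^2\le m^k$ for some integer $k\ge1$ and all $m\ge2$. Put $n_0=2^k$ and $n_{j+1}=\lfloor n_j^{1/k}\rfloor n_j$. Lemma \ref{recursion} gives $\tau_{n_j}\le(2C+3)^j\tau_{n_0}$. Since $\lfloor x\rfloor\ge\sqrt x$ for $x\ge2$, we have $\log n_j\ge(1+\frac1{2k})^j\log n_0$. The conclusion follows from the monotonicity of $\tau_n$ and (\ref{taud}).
\endpf

\section{Spans of independent random variables}\label{indep}

In this section $f_1,f_2,\dots$ are independent mean zero random variables with $\|f_n\|_p=1$, and $X$ is their closed span in $L_p$. Put $\psi(x)=\min(x^2,|x|^p)$ and
\[
M_n(t)=\E\psi(tf_n),\qquad V_n(u)=\E f_n^2\1_{\{|f_n|\le u\}},
\]
\[
H_n(u)=u^2M_n(1/u)=\E\min\big(f_n^2,\,u^{2-p}|f_n|^p\big).
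\]
The function $M_n$ is an increasing homeomorphism of $[0,\infty)$, and $H_n$ is nondecreasing. We have
\begin{equation}\label{scaling}
a^pM_n(t)\le M_n(at)\le a^2M_n(t)\quad(a\ge1),\qquad\tfrac14\psi(t)\le M_n(t)\le t^p .
\end{equation}
For the lower bound $\frac14\psi(t)$, note that $|x|^p\le\frac12+2\psi(x)$, whence $M_n(1)\ge\frac14$. Splitting the expectation according to the size of $|f_n|$ gives
\begin{equation}\label{HV1}
H_n(2^{-j}u)\le V_n(u)+2^{-j(2-p)}H_n(u),
\end{equation}
\begin{equation}\label{HV2}
V_n(u)\le H_n(u)\le V_n(u)+\sum_{j\ge0}2^{-j(2-p)}V_n(2^{j+1}u).
\end{equation}

Let $\mu_n$ be the distribution of $f_n$, and let $\mu$ be the measure on $\N\times\R$ that equals $\mu_n$ on the $n$th copy of $\R$. A function on $\N\times\R$ is a sequence $h=(h_n)$ of functions on $\R$. Let $e_n$ be the function equal to $x$ on the $n$th copy and to zero on the others. Let $Z=L_p(\mu)+L_2(\mu)$, with the usual norm of a sum. The following lemma is a standard consequence of Rosenthal's inequality; see \cite{rosxp} and \cite{js89}. It does not use the normalization of the $f_n$.

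\begin{lm}\label{transfer}
The formula $Uh=\sum_n\big(h_n(f_n)-\E h_n(f_n)\big)$ defines a bounded operator from $L_r(\mu)$ into $L_r$ for $1\le r\le2$, and hence from $Z$ into $L_p$, with $Ue_n=f_n$. There is a bounded operator $Q:L_p\to Z$ with $Qf_n=e_n$. For finitely supported $a=(a_n)$, with constants depending only on $p$,
\[
\Big\|\sum a_nf_n\Big\|_p\approx\|a\|_M:=\inf\Big\{s>0:\sum M_n(|a_n|/s)\le1\Big\}.
\]
\end{lm}

\pf Symmetrization and the type $r$ inequality give $\|Uh\|_r\le2\|h\|_r$. Let $p'=p/(p-1)$. Rosenthal's inequality \cite{rosxp} states that independent mean zero variables satisfy
\[
\Big\|\sum y_n\Big\|_{p'}\le C_p\max\Big\{\Big(\sum\|y_n\|_{p'}^{p'}\Big)^{1/p'},\Big(\sum\|y_n\|_2^2\Big)^{1/2}\Big\}.
\]
So the formula for $U$ also defines a bounded operator from $Z^*=L_{p'}(\mu)\cap L_2(\mu)$ into $L_{p'}$. As $Z$ is reflexive, its adjoint $Q$ maps $L_p$ into $Z$, and $\langle Qf_n,h\rangle=\E f_nh_n(f_n)=\langle e_n,h\rangle$. It follows that $\|\sum a_nf_n\|_p\approx\|\sum a_ne_n\|_Z$.

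If $\int\psi(h)\,d\mu\le1$, then cutting $h$ at height one shows that $\|h\|_Z\le2$. If $\|h\|_Z\le1$, then $\int\psi(h)\,d\mu\le8$, because $\psi(x+y)\le4|x|^p+4y^2$. Together with the first part of (\ref{scaling}), this gives $\|\sum a_ne_n\|_Z\approx\|a\|_M$.
\endpf

We now construct operators that fix $X$. As in \cite[Section 4]{js}, the idea is to use maps that are bounded for the $L_2$ norm and small for the $L_p$ norm. In place of the diagonal operators of \cite{js} we use operators of Hardy type. These recover the value of $e_n$ at a point $x$ from its values at points much smaller than $|x|$.

\begin{pr}\label{hardy}
Suppose that there are $B<\infty$, $u_0\ge1$, a nonincreasing function $\beta:[u_0,\infty)\to(0,1]$ tending to zero, and $k_n\in[u_0,\infty]$ with $\sum M_n(1/k_n)<\infty$, such that
\begin{equation}\label{hyp}
H_n(u)\le B\,V_n(\beta(u)u)\qquad\mbox{for all $n$ and all finite $u\in[u_0,k_n]$.}
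\end{equation}
Then some $\ell_p$-strictly singular operator on $L_p$ fixes $X$.
\end{pr}

\pf By (\ref{scaling}), $k_n\to\infty$. Fix $n$ for the moment. For $x\in\R$ put
\[
\bar x=\min\{\max(|x|,u_0),k_n\},\qquad\rho(x)=\beta(\bar x)\bar x ,
\]
so that $V_n(\rho(x))\ge H_n(\bar x)/B\ge1/(4B)$. Define
\[
(S_nh)(x)=\frac{x}{V_n(\rho(x))}\int_{|y|\le\rho(x)}y\,h(y)\,d\mu_n(y).
\]
Then $S_n$ fixes the function $h(x)=x$. For $q=p$ and $q=2$, H\"older's inequality, applied with $|y|=|y|^{(2-q)/q}|y|^{2/q'}$, gives
\begin{equation}\label{holder}
|S_nh(x)|^q\le\frac{B|x|^q}{H_n(\bar x)}\int_{|y|\le\rho(x)}|h(y)|^q|y|^{2-q}\,d\mu_n(y).
\end{equation}
Write $S_n'h=\1_{\{|x|\le k_n\}}S_nh$ and $S_n''=S_n-S_n'$. Let $S$, $S'$ and $S''$ act on functions on $\N\times\R$ by applying $S_n$, $S_n'$ and $S_n''$ on the $n$th copy of $\R$.

\medskip
{\em Step 1: $S''$ is compact from $Z$ into $L_p(\mu)$.} If $k_n=\infty$, then $S_n''=0$. Otherwise $S_n''$ has rank at most one, since $\bar x=k_n$ for $|x|>k_n$. Put $\kappa_n=M_n(1/k_n)$. Then $H_n(k_n)=k_n^2\kappa_n$ and $\int_{|x|>k_n}|x|^p\,d\mu_n\le k_n^p\kappa_n$. So the two cases of (\ref{holder}) give
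\[
\|S_n''h\|_p^p\le B\beta(k_n)^{2-p}\|h\|_p^p,\qquad
\|S_n''h\|_p^p\le B^{p/2}\kappa_n^{1-p/2}\|h\|_2^p .
\]
Now $k_n\to\infty$, $\beta$ tends to zero, and for $h=(h_n)$ in $L_2(\mu)$,
\[
\sum_{n>N}\kappa_n^{1-p/2}\|h_n\|_2^p\le\Big(\sum_{n>N}\kappa_n\Big)^{1-p/2}\|h\|_2^p .
\]
Thus $S''$ is the norm limit of its finite sections, both from $L_p(\mu)$ and from $L_2(\mu)$ into $L_p(\mu)$.

\medskip
{\em Step 2: $S'$ is bounded on $L_2(\mu)$.} Let $d\nu=y^2d\mu_n(y)$ and $\phi(y)=|h(y)/y|$, and put
\[
\phi^*(x)=\sup\Big\{\frac1{\nu[-v,v]}\int_{[-v,v]}\phi\,d\nu:\ v\ge|x|,\ \nu[-v,v]>0\Big\}.
\]
The set $\{\phi^*>\lambda\}$ is the union of a nested family of intervals on each of which the average of $\phi$ exceeds $\lambda$. Hence $\lambda\,\nu\{\phi^*>\lambda\}\le\int\phi\,d\nu$. By Marcinkiewicz interpolation, $\|\phi^*\|_{L_2(\nu)}\le C_0\|\phi\|_{L_2(\nu)}$ with $C_0$ absolute.

If $|x|\le k_n$, then $|x|\le\bar x$, $\rho(x)\le\bar x$, and $\nu[-\bar x,\bar x]=V_n(\bar x)\le BV_n(\rho(x))$. Therefore $|S_n'h(x)|\le B|x|\phi^*(x)$, and $\|S_n'h\|_2\le BC_0\|h\|_2$.

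\medskip
{\em Step 3: for every $R\ge u_0$,}
\begin{equation}\label{step3}
S'B_{L_p(\mu)}\subset\big(B\beta(R)^{2-p}\big)^{1/p}B_{L_p(\mu)}+(4BR^2)^{1/p}B_{L_2(\mu)} .
\end{equation}
If $|x|\le R$, then $\rho(x)\le R$, and (\ref{holder}) gives $|S_n'h(x)|^p\le4BR^2\|h\|_p^p$. Since $\mu_n$ is a probability,
\[
\|\1_{\{|x|\le R\}}S_n'h\|_2\le(4BR^2)^{1/p}\|h\|_p .
\]
If $R<|x|\le k_n$, then $\bar x=|x|$, and $|y|\le\rho(x)$ implies $|x|\ge|y|/\beta(R)$. For every $w>0$,
\[
\int_{|x|\ge w}\frac{|x|^p}{H_n(|x|)}\,d\mu_n(x)\le\frac1{H_n(w)}\int_{|x|\ge w}|x|^p\,d\mu_n(x)\le w^{p-2}.
\]
Integrate (\ref{holder}) with $q=p$, interchange the integrals, and use this bound with $w=|y|/\beta(R)$. The result is
\[
\|\1_{\{|x|>R\}}S_n'h\|_p^p\le B\beta(R)^{2-p}\|h\|_p^p .
\]
Summing over $n$, and using that the $\ell_2$ norm is at most the $\ell_p$ norm, we get (\ref{step3}).

\medskip
By the three steps and the density of $L_p(\mu)\cap L_2(\mu)$ in $L_p(\mu)$, the operator $S$ is bounded on $Z$, and for each $\eta>0$ there is $N$ with $SB_Z\subset\eta B_{L_p(\mu)}+NB_{L_2(\mu)}$. By Lemmas \ref{transfer} and \ref{ui}, $T=USQ$ is $\ell_p$-strictly singular. Finally, $Tf_n=USe_n=Ue_n=f_n$.
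\endpf

\begin{thm}\label{independent}
Let $X$ be the closed span in $L_p$, $1<p<2$, of a normalized sequence $(f_n)$ of independent mean zero random variables. The following are equivalent.
\begin{itemize}
\item[(a)] Some $\ell_p$-strictly singular operator on $L_p$ fixes $X$.
\item[(b)] Some $\ell_p$-strictly singular operator on $L_p$ preserves a copy of $X$.
\item[(c)] $X$ has the thinning property.
\item[(d)] There is $D<\infty$ such that for every $m\in\N$ there are $s>0$ and a summable sequence $c_n\ge0$ with
\[
M_n(t)\le\frac Dm\,M_n(\sqrt m\,t)+c_n\qquad(n\in\N,\ 0\le t\le s).
\]
\end{itemize}
\end{thm}

\pf Clearly (a) implies (b), and (b) implies (c) by Theorem \ref{main}.

Assume (c). Fix $m$ and put $s=1/\max(1,K_m)$. We claim that there is $A\ge1$, independent of $m$, such that for finitely supported $(a_n)$ with $0\le a_n\le s$,
\begin{equation}\label{implication}
\sum\frac1mM_n(\sqrt m\,a_n)\le1\quad\Longrightarrow\quad\sum M_n(a_n)\le A .
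\end{equation}
On the product probability space, the variables $y_n=\sqrt m\,\delta_n\e_nf_n$ are independent with mean zero, and $\E\psi(ty_n)=\frac1mM_n(\sqrt m\,t)$. Under the hypothesis of (\ref{implication}), Lemma \ref{transfer} applied to $(y_n)$ gives
\[
\sqrt m\;\E\Big\|\sum\delta_n\e_na_nf_n\Big\|_p\le\Big\|\sum a_ny_n\Big\|_p\le C_p .
\]
By (\ref{thin}), $\E\|\sum\e_na_nf_n\|_p\le CC_p+1$. Lemma \ref{transfer} and (\ref{scaling}) now give the claim.

We deduce (d) by the usual argument for comparing modular sequence spaces (cf.\ \cite{woo}). Let $D=2A$. Let $c_n\ge0$ be the maximum of $M_n(t)-\frac DmM_n(\sqrt m\,t)$ on $[0,s]$, attained at $a_n$. Then
\[
c_n\le M_n(a_n)\le1,\qquad\frac1mM_n(\sqrt m\,a_n)\le\frac{M_n(a_n)}{2A}.
\]
If $\sum M_n(a_n)>A$, some partial sum lies in $(A,2A]$, which contradicts (\ref{implication}). Hence $\sum c_n\le A$, and (d) holds.

Assume (d), and let $s_j$ and $(c_n^{(j)})_n$ correspond to $m=4^j$, $j\ge1$. The inequality in (d) remains true if we decrease $s_j$ and then replace $c_n^{(j)}$ by $\min(c_n^{(j)},s_j^p)$. By dominated convergence we may therefore assume $\sum_nc_n^{(j)}\le2^{-j}$. Define $k_n$ by
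\[
M_n(1/k_n)=2^{-n}+2\sum_jc_n^{(j)} .
\]
Then $\sum M_n(1/k_n)<\infty$, and so $k_n\to\infty$. For $u\le k_n$ we have $c_n^{(j)}\le\frac12M_n(1/u)$, so (d) gives
\begin{equation}\label{doubling}
H_n(u)\le2D\,H_n(2^{-j}u)\qquad(1/s_j\le u\le k_n).
\end{equation}
Fix $l$ with $2D\,2^{-l(2-p)}\le\frac12$. By (\ref{doubling}) and (\ref{HV1}), $H_n(u)\le4DV_n(u)$ for $1/s_l\le u\le k_n$. Choose $v_j$ strictly increasing to infinity with $v_j\ge\max(1,1/s_j,2^j/s_l)$. Then
\[
H_n(u)\le8D^2\,V_n(2^{-j}u)\qquad(v_j\le u\le k_n).
\]
Put $u_0=v_1$, and $\beta(u)=2^{-j}$ for $v_j\le u<v_{j+1}$. After we omit the finitely many $n$ with $k_n<u_0$, Proposition \ref{hardy} applies. It yields an $\ell_p$-strictly singular $T$ that fixes a finite codimensional subspace of $X$. Extend the finite rank operator $(I-T)_{|X}$ to a finite rank operator $F$ on $L_p$. Then $T+F$ is $\ell_p$-strictly singular and fixes $X$.
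\endpf

Independent copies of a single variable span an Orlicz sequence space \cite{bdc}. In this case the criterion takes a classical form.

\begin{co}\label{iid}
Let $X$ be spanned by independent copies of a nonzero mean zero $f\in L_p$. The conditions of Theorem \ref{independent} hold if and only if $V(u)=\E f^2\1_{\{|f|\le u\}}$ is equivalent at infinity to a slowly varying function.
\end{co}

\pf We may normalize $f$, and we drop the index $n$. Letting $n\to\infty$ in (d), we see that (d) holds exactly when $H$ satisfies (\ref{slow}). If $H$ satisfies (\ref{slow}), then (\ref{HV1}) with a large fixed $j$ gives $H\approx V$ at infinity. If $V$ satisfies (\ref{slow}), then (\ref{HV2}) and the last assertion of Lemma \ref{sv} give $H\approx V$ at infinity. So $H$ satisfies (\ref{slow}) if and only if $V$ does.
\endpf

\begin{re}\rm
The function $V$ is itself slowly varying if and only if $f$ is in the domain of attraction of the normal law \cite[Section XVII.5]{fel}. Hence the independent copies of any mean zero variable in that domain of attraction span a space which is fixed by an $\ell_p$-strictly singular operator.
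\end{re}

\section{The examples}\label{examples}

Call a sequence $(\gamma_n)$ {\em admissible} if it is nondecreasing, $\gamma_1=1$, $\gamma_{mn}\le\gamma_m\gamma_n$, and $\gamma_n=n^{o(1)}$. We saw in Section \ref{necessary} that if $X$ embeds into every $L_r$, $r<2$, then $d_n(X)$ is equivalent to the admissible sequence $\tau_n(X)$. Every admissible sequence arises in this way.

\begin{pr}\label{realize}
For every admissible $(\gamma_n)$ there is a symmetric $f\in\bigcap_{r<2}L_r$ whose independent copies span in $L_p$ a space $X_\gamma$ with $d_n(X_\gamma)\approx\gamma_n$. If $(\gamma_n)$ satisfies {\rm (\ref{slow})}, then some $\ell_p$-strictly singular operator on $L_p$ fixes $X_\gamma$.
\end{pr}

\pf Put $b_n=\sqrt n\,\gamma_n$. This sequence is strictly increasing, $b_1=1$, and $\sqrt m\,b_n\le b_{mn}\le b_mb_n$. Let $\gamma_0=0$ and $w_n=(\gamma_n^2-\gamma_{n-1}^2)/b_n^2$. The sum of the $w_n$ over $2^j\le n<2^{j+1}$ is at most $2^{-j}\gamma_2^2$. So there are $c>0$ and a symmetric $f$ for which $|f|$ takes the value $b_n$ with probability $cw_n$, where $\sum cw_n=1$. There is no need to normalize $f$. Let $M$, $V$ and $H$ be the associated functions.

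If $b_n\le u<b_{n+1}$, then $V(u)=c\gamma_n^2$ and $2^ju<2^jb_{2n}\le b_{2\cdot4^jn}$. Hence
\begin{equation}\label{Vratio}
\frac{V(2^ju)}{V(u)}\le\Big(\frac{\gamma_{2\cdot4^jn}}{\gamma_n}\Big)^2\le\gamma_{2\cdot4^j}^2=2^{o(j)} .
\end{equation}
Taking $u=1$ shows that $f\in L_r$ for all $r<2$. If $(\gamma_n)$ satisfies (\ref{slow}), then so does $V$ by the first inequality in (\ref{Vratio}), and Corollary \ref{iid} gives the last assertion.

It remains to estimate $\tau_n(X_\gamma)$. By (\ref{Vratio}) and (\ref{HV2}), $H\approx V$ on $[1,\infty)$, so
\begin{equation}\label{fund}
M(1/b_n)\approx1/n .
\end{equation}
By Lemma \ref{transfer}, $\|\sum_{i=1}^n\pm f_i\|_p\approx b_n$ for all choices of signs. Thus $\tau_n(X_\gamma)\gtrsim\gamma_n$.

For the upper estimate we first check that
\begin{equation}\label{submult}
M(st)\lesssim M(s)M(t)\qquad\mbox{whenever $M(s)\le1$ and $0\le t\le1$.}
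\end{equation}
If $1/b_{k+1}<s\le1/b_k$ and $1/b_{n+1}<t\le1/b_n$, then $st\le1/b_{kn}$, and (\ref{submult}) follows from (\ref{fund}). The remaining nonzero values of $s$ lie in a bounded subinterval of $[1,\infty)$, where the first part of (\ref{scaling}) applies.

Now let $x_j=\sum_ia_{ji}f_i$, $1\le j\le n$, be nonzero finite sums. Put $\alpha_j=\|(a_{ji})_i\|_M$, so that $\sum_iM(|a_{ji}|/\alpha_j)=1$, and assume $\sum\alpha_j^2=1$. The function $t\mapsto M(\sqrt t)$ is concave, hence subadditive. Using this, then (\ref{submult}), then concavity again, we get
\begin{align*}
\E\sum_iM\Big(\frac{|\sum_j\e_ja_{ji}|}{\gamma_n}\Big)
&\le\sum_{i,j}M\Big(\frac{|a_{ji}|}{\gamma_n}\Big)\\
&\lesssim\sum_jM\Big(\frac{\alpha_j}{\gamma_n}\Big)\le nM(1/b_n)\lesssim1 .
\end{align*}
By (\ref{scaling}), $\|a\|_M^p\le1+\sum M(|a_i|)$ for every $a$. So Lemma \ref{transfer} gives $\E\|\sum\e_jx_j\|_p^p\lesssim\gamma_n^p$, and Kahane's inequality gives $\tau_n(X_\gamma)\lesssim\gamma_n$. Now apply (\ref{taud}).
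\endpf

Theorem \ref{main} and Proposition \ref{realize} together give

\begin{thm}\label{growth}
Let $1<p<2$. For a sequence $(\alpha_n)$ of positive numbers, the following are equivalent.
\begin{itemize}
\item[(a)] $\alpha_n\approx d_n(X)$ for some $X\neq\{0\}$ preserved by an $\ell_p$-strictly singular operator on $L_p$.
\item[(b)] $\alpha_n\approx d_n(X)$ for some $X$ with a symmetric basis that is fixed by an $\ell_p$-strictly singular operator on $L_p$.
\item[(c)] $(\alpha_n)$ is equivalent both to an admissible sequence and to a slowly varying sequence.
\end{itemize}
\end{thm}

To see that Theorem \ref{main} is strictly stronger than \cite[Theorem 4]{js}, we need an admissible sequence that fails (\ref{slow}). In fact the new obstruction cannot be expressed by any bound on the size of $d_n(X)$.

\begin{thm}\label{strict}
Let $1<p<2$ and let $1\le\alpha_n\to\infty$.
\begin{itemize}
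\item[(a)] There is a space $X$ with a symmetric basis and $d_n(X)\lesssim\alpha_n$ which embeds into $L_r$ for every $1\le r<2$, but no copy of which is preserved by an $\ell_p$-strictly singular operator on $L_p$.
\item[(b)] If $\alpha_n=n^{o(1)}$, then some $\ell_p$-strictly singular operator on $L_p$ fixes a space $X$ with a symmetric basis and $d_n(X)\gtrsim\alpha_n$.
\end{itemize}
\end{thm}

\pf (a) Choose positive integers $l_0,l_1,\dots$ such that $l_{j+1}\ge4l_j$ and $\log_2\alpha_n\ge2^{j+1}$ whenever $\log_2n>l_j$. If $N\ge0$ has the binary expansion $\sum_{j\in J}2^j$, put $\Lambda(N)=\sum_{j\in J}l_j$. Then $\Lambda$ is strictly increasing. It is also superadditive, since each carry in a binary addition replaces $2l_j$ by $l_{j+1}$. Hence
\[
\omega(s)=\min\{N\ge0:\Lambda(N)\ge s\}
\]
is nondecreasing and subadditive, with $\omega(0)=0$. For $l_j<s\le l_{j+1}$ we have $\omega(s)\le2^{j+1}\le2\sqrt s$. So $\gamma_n=2^{\omega(\log_2n)}$ is admissible, and $\gamma_n\le\alpha_n$ for large $n$.

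For $k>j$ we have $\omega(l_k)=2^k$ and $\omega(l_k+l_j)=2^k+2^j$. With $m=2^{l_j}$ and $n=2^{l_k}$, this says that $\gamma_{mn}/\gamma_n=2^{2^j}$ for every $k>j$. Thus $(\gamma_n)$ fails (\ref{slow}). The space $X_\gamma$ embeds into every $L_r$, $r<2$, because $d_n(X_\gamma)=n^{o(1)}$. By Theorem \ref{main}, no copy of it is preserved.

(b) For $0<\eta\le1$ let $C_\eta=\sup_n\alpha_nn^{-\eta}$, and put $\omega(s)=\inf_\eta(\eta s+\log C_\eta)$ for $s\ge0$. This function is concave, nondecreasing and $o(s)$, and $\omega(\log n)\ge\log\alpha_n$. Hence $\gamma_n=\exp(\omega(\log n)-\omega(0))$ is admissible and slowly varying, and $X_\gamma$ is as required.
\endpf

Comparing these examples with Theorem \ref{log} gives another solution of \cite[Problem 2]{js}, which was first solved in \cite[Theorem 1.1]{chz}. In our version the intermediate space need not be $L_r$, and the range may be enlarged.

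\begin{co}
There is an $\ell_p$-strictly singular operator $T$ on $L_p$, $1<p<2$, such that $\|JT-S\|\ge1$ whenever $J:L_p\to Y$ is an isometric embedding and $S:L_p\to Y$ factors through a space of type greater than $p$.
\end{co}

\pf The sequence $\gamma_n=\exp\sqrt{\log n}$ is admissible and slowly varying. Let $T$ be an $\ell_p$-strictly singular operator fixing $X_\gamma$. If $\|JT-S\|<1$, then $S$ preserves $X_\gamma$, contrary to Theorem \ref{log}.
\endpf

\begin{re}\rm
Theorem \ref{log} is also sharp: for $p<r<2$ and $b>0$, there is an operator on $L_p$ that is bounded from $L_p$ into $L_r$ and fixes a space $X$ with $d_n(X)\approx(1+\log n)^b$.

Take $\gamma_n=(1+\log n)^b$ and normalize the variable $f$ of Proposition \ref{realize}. Then $H(u)\approx V(u)\approx(\log u)^{2b}$ at infinity. So for any $0<\theta<1$, condition (\ref{hyp}) holds with $\beta(u)=u^{\theta-1}$, $k_n=\infty$, and suitable $B$ and $u_0$. By (\ref{holder}),
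\[
|S_nh(x)|\lesssim\max(|x|,u_0)^{1+\theta(2-p)/p}\|h\|_p .
\]
Choose $\theta$ with $r(1+\theta(2-p)/p)<2$. Then the $S_n$ are uniformly bounded from $L_p(\mu_n)$ into $L_r(\mu_n)$. Hence $S=S'$ maps $Z$ into $L_r(\mu)+L_2(\mu)$, and $USQ$ maps $L_p$ into $L_r$.
\end{re}

\begin{re}\label{position}\rm
For general subspaces of $L_p$, conditions (a) and (b) of Theorem \ref{independent} are not equivalent. Even a copy of $\ell_2$ may be placed so that no $\ell_p$-strictly singular operator preserves it.

Divide $(0,1)$ into $2n$ equal intervals $A_{n,i}$. By Kashin's theorem \cite{ka}, the span of their indicators has an $n$-dimensional subspace $E_n$ on which the $L_1$ and $L_2$ norms are equivalent, uniformly in $n$. Let $X$ be the closed span in $L_p((0,1)^2)$ of the spaces $r_n\otimes E_n$, where the $r_n$ are the Rademacher functions. By the inequalities of Khintchine and Minkowski, the $L_1$ and $L_2$ norms are equivalent on $X$.

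If $T$ is $\ell_p$-strictly singular, then (\ref{otype}), applied to the orthonormal functions $g_i=\sqrt{2n}\,r_n\otimes\1_{A_{n,i}}$, gives $\|(\sum_i|Tg_i|^2)^{1/2}\|_p=o(\sqrt n)$. This square function is the same for every orthonormal basis of the span of the $g_i$. So an orthonormal basis $(y_i)$ of $r_n\otimes E_n$ has $\E\|\sum\e_iTy_i\|_p=o(\sqrt n)$, whereas $\E\|\sum\e_iy_i\|_p\gtrsim\sqrt n$.
\end{re}

In view of Remark \ref{position}, a general converse to Theorem \ref{main} has to allow a change of embedding. We do not know whether such a converse holds.

\begin{problem}
Let $X$ be a subspace of $L_p$, $1<p<2$, with the thinning property. Is some copy of $X$ preserved by an $\ell_p$-strictly singular operator on $L_p$?
\end{problem}

\section{Appendix}

For completeness we prove the elementary fact about slow variation that was used above.

\begin{lm}\label{sv}
A positive nondecreasing function $F$ on a half-line is equivalent at infinity to a slowly varying function if and only if it satisfies {\rm (\ref{slow})}. In that case there is $D$ such that for each $\eta>0$ there is $u_\eta$ with $F(\lambda u)\le D\lambda^\eta F(u)$ for all $\lambda\ge1$ and $u\ge u_\eta$.
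\end{lm}

\pf The necessity of (\ref{slow}) is clear. Conversely, let $D$ exceed the supremum in (\ref{slow}). Choose positive $v_j\uparrow\infty$, $j\ge1$, such that $F(2^ju)\le DF(u)$ for $u\ge v_j$. Iterating this inequality for a fixed $j$ with $2^{j\eta}\ge D$ gives the last assertion.

Put $z_0=v_1$ and $z_{k+1}=2^{j(k)}z_k$, where $j(k)$ is the largest $j$ with $v_j\le z_k$. Then $z_{k+1}/z_k\to\infty$ and $F(z_{k+1})\le DF(z_k)$. Let $G$ agree with $F$ at the points $z_k$, with $\log G$ an affine function of $\log u$ between consecutive points. Then $G$ is nondecreasing and $D^{-1}\le F/G\le D$ on $[z_0,\infty)$. The slopes of the affine pieces are at most $\log D/\log(z_{k+1}/z_k)$, which tends to zero, so $G$ is slowly varying.
\endpf

\end{document}
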